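# Edge-labelled triangulations can be reconfigured with a near-cubic number of flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubiw, Masárová and Wagner proved that every component of the edge-labelled flip graph of $n$ points in the plane has diameter $O(n^7)$. They asked to reduce the gap to the $\Omega(n^3)$ lower bound. We prove an upper bound of $n^3\log^{O(1)}n$, so the correct exponent is 3.

## 1. Introduction

Let $P$ be a set of $n$ points in the plane, no three collinear. A *segment* joins two points of $P$. A *$k$-hole* is a convex $k$-gon with vertices in $P$ that contains no other point of $P$.

In an *edge-labelled triangulation* of $P$, the edges carry distinct labels. A *flip* replaces one diagonal of a 4-hole by the other, which inherits its label. Call two segments adjacent if they are the diagonals of a 4-hole. The components of this graph, Eppstein's quadrilateral graph [5], are the *orbits*. A label never leaves its orbit.

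**Previous results.** Bose, Lubiw, Pathak and Verdonschot [2] conjectured that orbits are the only obstruction to reconfiguration. They also gave a polygon whose labelled flip graph has diameter $\Omega(n^3)$. Lubiw, Masárová and Wagner [9] proved the conjecture, now the Orbit Theorem, by a topological argument that gives $O(n^7)$ flips. To my knowledge this is still the best upper bound. Their first open problem is to reduce the gap between $n^3$ and $n^7$. Their second asks, in part, whether the bound depends on the number of distinct labels when labels may repeat.

**New result.**

> **Theorem 1.** Take two edge-labelled triangulations of $P$ in which each label lies in the same orbit. Then $O(n^3\log^{27}n)$ flips transform one into the other.

This settles the first problem up to a polylogarithmic factor. I have not optimised the power of the logarithm, and I do not prove that it can be removed. The proof does not use the Orbit Theorem.

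The bound also holds for connected triangulations with repeated labels: distinguish the copies of each label by following them along any connecting sequence. Section 6 checks that the cubic lower bound holds for point sets with only two distinct labels. So the worst-case diameter is $\Theta(n^2)$ for one label [7, 8], and is cubic up to logarithms as soon as two are allowed.

**Method.** We use the *sweep* of Bose and Verdonschot [3, Lemma 3], introduced for pseudo-triangulations. A sweep is one flip sequence that passes many local opportunities to swap two labels. Any chosen subset of the swaps can be made along the way, so they share the cost of the journey.

Our local swap is the pentagon swap of [2]: five flips exchange the labels on the two diagonals of a triangulated 5-hole. A single pentagon can take quadratically many flips to reach. We construct one sweep of near-quadratic length that reaches enough pentagons to connect every orbit. Then $O(n)$ sweeps suffice, by the following result.

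> **Routing theorem** (Alon, Chung and Graham [1]). Every permutation of tokens on a connected $N$-vertex graph can be realised in at most $3N$ rounds, where each round swaps tokens along the edges of a matching.

We also use the standard sampling arguments of Clarkson and Shor [4] and Haussler and Welzl [6], which we spell out.

## 2. Rising flips

Rotate $P$ so that its $x$-coordinates are distinct. The *rank* of a segment is the $x$-coordinate of its right endpoint. In a 4-hole, the diagonal through the rightmost vertex has strictly larger rank than the other. A flip is *rising* if it increases the rank, and *falling* otherwise.

A *triangulation of a region* $D$ is a set of 3-holes with disjoint interiors and union $D$. The next lemma is the usual lifting argument for Lawson's flip algorithm [8], with different heights.

**Lemma 2.** Suppose $D$ has a triangulation, and let $m=|P\cap D|$. There is a triangulation $T_D$ at which every maximal sequence of falling flips in $D$ ends. An edge removed in such a sequence never returns. Hence every triangulation of $D$ is reached from $T_D$ by at most $\binom m2$ rising flips.

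*Proof.* Lift the $i$-th point from the left to height $M^i$. For large $M$, any four points satisfy the following.

- If they are in convex position, the lifted diagonal through the rightmost point passes above the other diagonal.
- Otherwise, the inner point lifts below the plane of the other three, because it is not the rightmost.

A triangulation $T$ defines a piecewise linear function $f_T$ on $D$. A falling flip lowers $f_T$ weakly everywhere, and strictly where the two diagonals cross. So the removed edge never returns.

Suppose $T$ has no falling flip. By the two cases above, $f_T$ has a strictly convex fold along every interior edge. It is therefore convex on every 3-hole contained in $D$. This gives $f_T\le f_{T'}$ for every triangulation $T'$ of $D$. Thus two triangulations without falling flips have the same function, hence the same folds, and are equal. ∎

Let $T_0=T_{\operatorname{conv}P}$. No edge of $T_0$ is the higher-ranked diagonal of a 4-hole. Otherwise, starting from a suitable triangulation, a falling flip would remove it and further falling flips would restore it.

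## 3. Reduction to one sweep

A *wedge* is a set $\Delta=H_1\cap H_2\cap H_3$, where $H_1,H_2$ are open half-planes and $H_3=\{x<t\}$. Any of the three may be replaced by the whole plane. Write $\bar\Delta=\bar H_1\cap\bar H_2\cap\bar H_3$. At most five points of $P$ lie in $\bar\Delta\setminus\Delta$.

List a 5-hole counterclockwise as $K=(b,u,u',v',v)$, with $b$ rightmost. Let $H_1$ and $H_2$ be the open half-planes bounded by the lines $uu'$ and $vv'$ that contain its interior. Call $K$ *special* if the wedge
$$\Delta_K=H_1\cap H_2\cap\{x<x(b)\}$$
contains no point of $P$. A triangulation *displays* $K$ if it contains the sides of $K$ and the diagonals $uv$ and $u'v$.

For each special $K$, choose any sequence of rising flips from $T_0$ to a triangulation displaying $K$. The labels that arrive on $uv$ and $u'v$ come from two edges of $T_0$. Join these two edges in a graph $\Gamma$ whose vertices are the edges of $T_0$.

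**Lemma 3.** However the rising sequences are chosen, edges of $T_0$ in the same orbit lie in the same component of $\Gamma$.

*Proof.* Colour the edges of $T_0$ by their components in $\Gamma$. It suffices to extend the colouring to all segments so that the diagonals of each 4-hole have equal colours.

Process the points from left to right. Suppose the extension has been made for all segments and 4-holes strictly left of $b$. Then:

(∗) The five diagonals of a 5-hole strictly left of $b$ have one colour.

Indeed, crossing diagonals have equal colours, and the crossing relation is connected.

Call a 5-hole $(b,u,u',v',v)$ with rightmost vertex $b$ *bad* if $uv$ and $u'v$ have different colours. Since $u'v$ and $uv'$ have equal colours, this means that the three diagonals avoiding $b$ are not monochromatic.

*Step 1: no special 5-hole is bad.* Along its rising sequence, the labels that end on $uv$ and $u'v$ only occupy segments of rank less than $x(b)$. So each stays on segments of one colour. Their starting edges are adjacent in $\Gamma$, so the two colours agree.

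*Step 2: no 5-hole is bad.* Otherwise choose a bad one minimising the angle $\angle uvv'$. It is not special, so $\Delta_K$ contains a point $w$ of $P$.

The segments $uv$ and $u'v'$ cut $\bar H_1\cap\bar H_2$ into three parts: the 4-hole $Q=uu'v'v$, a part beyond $uv$, and a part beyond $u'v'$. Thus $w$ lies beyond exactly one of these two sides. Among the points of $P\cap\Delta_K$ beyond that side, choose $w$ nearest to its line. Then $Q$ and $w$ form a 5-hole strictly left of $b$.

If $w$ lies beyond $uv$, then $uv$ and $u'v$ are both diagonals of this 5-hole. This contradicts (∗).

If $w$ lies beyond $u'v'$, then $(b,u,u',w,v',v)$ is a 6-hole. It is convex because $b,w\in H_1\cap H_2$. So $(b,u,u',w,v)$ is a 5-hole with diagonals $uv$ and $u'v$, and is bad. But $\angle uvw<\angle uvv'$, a contradiction.

*Step 3: colouring a segment $qb$, with $q$ left of $b$.* A *lid* of $qb$ is the other diagonal of a 4-hole with diagonal $qb$ and rightmost vertex $b$. We show that all lids have one colour.

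An *apex* is a point $w$ left of $b$ such that $qwb$ is a 3-hole. Order the apexes on each side of the line $qb$ by the angle $\angle bqw$. As the triangles are empty, the angles at $b$ come in the opposite order.

Let $w,w'$ be consecutive apexes on one side, with $\angle bqw'<\angle bqw$. Then $qww'b$ is convex. It is also empty, since otherwise its interior point nearest to the line $qb$ would be an apex between $w$ and $w'$.

Apexes $w,s$ on opposite sides form a lid exactly when $\angle bqw+\angle bqs<\pi$, because convexity at the rightmost vertex $b$ is automatic. So if $ws$ is a lid, then so is $w's$, and $qww'bs$ is a 5-hole. By Step 2, $ws$ and $w's$ have equal colours. Such moves, made on both sides, take every lid to the lid with the two smallest angles. Hence all lids have one colour.

Give this colour to $qb$. An edge of $T_0$ has no lid and keeps its colour. Any other segment without a lid is coloured arbitrarily. This completes the induction. ∎

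A *flip tree* is a rooted tree whose nodes carry triangulations of $P$. The root carries $T_0$, and each child is obtained from its parent by one rising flip. Sections 4 and 5 prove the following.

**Proposition 4.** There is a flip tree with $O(n^2\log^{27}n)$ edges in which every special 5-hole is displayed at some node.

*Proof of Theorem 1.* Define $\Gamma$ using paths from the root of this tree. A *sweep* traverses the tree depth-first, undoing each flip when it backtracks.

At every moment, the current labelling is obtained by carrying some labelling of $T_0$ along the path from the root. A pentagon swap at the node chosen for $K$ changes that labelling of $T_0$ by transposing the ends of the corresponding edge of $\Gamma$. So one sweep performs the swaps of any matching of $\Gamma$, using $O(n^2\log^{27}n)$ flips.

Flip both given triangulations to $T_0$, using $O(n^2)$ flips. The resulting labellings differ by a permutation that preserves orbits. By Lemma 3 it preserves the components of $\Gamma$. Since $\Gamma$ has fewer than $3n$ vertices, the routing theorem, applied to all components in parallel, realises it in at most $9n$ sweeps. ∎

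## 4. Two geometric lemmas

The first lemma lets us confine flips to certain non-convex regions. Call $W$ *admissible* if its complement is a finite union of open convex cones with apexes in $P$. A half-plane counts as a cone. Let $D(W)$ be the union of the 3-holes contained in $W$.

**Lemma 5.** If $W$ is admissible, every set of 3-holes in $W$ with disjoint interiors extends to a triangulation of $D(W)$.

*Proof.* Suppose segments $ab,cd\subseteq W$ cross at $y$. Let $\tau$ be the triangle $ayc$, and let $X=\operatorname{conv}(P\cap\tau)$.

We claim that $\tau\setminus X\subseteq W$. Suppose $s\in\tau$ lies in one of the cones, with apex $o$. The open ray from $o$ through $s$ lies in the cone, so it misses $ay\cup yc$. It therefore leaves $\tau$ through the relative interior of $ac$, and cannot have entered $\tau$ from outside. Thus $o\in P\cap\tau$, and $s$ lies between $o$ and a point of $ac$. Hence $s\in X$, as claimed.

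The part of $\partial X$ facing $y$ is a path from $a$ to $c$ with vertices in $P$. The four such paths around $y$ bound a simple polygon that is star-shaped about $y$. It lies in $W$ and has no point of $P$ in its interior. Triangulating it shows that it lies in $D(W)$. So the relative interiors of $ab$ and $cd$ lie in the interior of $D(W)$.

Let $B$ be the set of segments in $W$ crossed by no other segment in $W$. We have shown that $\partial D(W)\subseteq P\cup\bigcup B$. The sides of the given 3-holes, together with $B$, are pairwise non-crossing. Extend them to a triangulation of $P$. The interior of each triangle avoids $\partial D(W)$, so the triangles contained in $D(W)$ triangulate it. ∎

The second lemma is the source of the quadratic bound. A *trace* on $U\subseteq P$ is a set $U\cap\bar\Delta$, where $\Delta$ is a wedge.

**Lemma 6.** If $|U|=m$ and $k\ge1$, there are $O(k^3m^2)$ nonempty traces on $U$ of size at most $k$.

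*Proof.* Call a pair $(H_1,H_2)$ of open half-planes *pinned* if each boundary line contains two points of $U$, and all these points lie in $\bar H_1\cap\bar H_2$. These at most four points are the *pins*. The *weight* of the pair is the number of points of $U\cap H_1\cap H_2$ left of the rightmost pin.

*There are $O(m(m-1))$ pinned pairs of weight zero.* This is clear for pairs whose boundary lines coincide. For the others, assume by symmetry that the rightmost pin $b$ is on $\partial H_1$. Let $q$ be the other pin on that line, and put
$$Y_q=U\cap H_1\cap\{x<x(b)\}.$$
Fix $b$, and fix whether $H_1$ lies above or below its boundary. Then $Y_q$ is the set of predecessors of $q$ in the angular order of the points left of $b$. Weight zero means $Y_q\cap H_2=\emptyset$. There are two cases.

- One pin of $H_2$ is $b$ or $q$. The other is in $Y_q$, so $\partial H_2$ is a tangent from $b$ or $q$ to $\operatorname{conv}Y_q$. This gives at most four choices for each $q$.
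- Both pins of $H_2$ are in $Y_q$. They span a directed edge of $\operatorname{conv}Y_q$ with $H_2$ on its outer side. Since $q\in H_2$, adding $q$ destroys this edge. Each added point creates at most two directed hull edges, so there are at most $2(m-1)$ choices over all $q$.

Summing over $b$ proves the claim.

*There are $O(k^2m^2)$ pinned pairs of weight at most $k$.* Following [4], keep each point of $U$ independently with probability $\rho=1/(k+1)$. Each such pair is a pinned pair of weight zero for the sample with probability at least $\rho^4(1-\rho)^k\ge\rho^4/e$. The expected number of weight-zero pairs of the sample is $O(\rho^2m^2)$. The claim follows.

*From traces to pinned pairs.* There are at most $m$ traces of size one. Let $X=U\cap\bar\Delta$ with $2\le|X|\le k$. Let $U'$ consist of the points of $U$ up to and including the rightmost point of $X$. If $H_1$ or $H_2$ is the whole plane, replace it by a half-plane containing $U$. Then
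$$U'\cap H_1\cap H_2\ \subseteq\ X\ \subseteq\ \bar H_1\cap\bar H_2 .$$

Translate each half-plane inward until its boundary meets $X$. Rotate $H_1$ about a contact point in $X$ until its boundary first contains a second point of $U'\cap\bar H_2$. Then rotate $H_2$ in the same way, until its boundary first contains a second point of $U'\cap\bar H_1$.

These motions preserve the displayed inclusions, and the second rotation keeps the pins of $H_1$ in $\bar H_2$. The result is a pinned pair of weight at most $k$. The set $X$ consists of some of its pins and the $j$ leftmost points of $U\cap H_1\cap H_2$, for some $j\le k$. So each pair accounts for at most $16(k+1)$ traces. ∎

## 5. Construction of the flip tree

We enclose each special 5-hole in a nested sequence of admissible regions. Up to logarithmic factors, level $i$ will have $4^i$ distinct regions, each containing $n/2^i$ points. By Lemma 2, each level then costs about $n^2$ flips.

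### 5.1 Samples

Let $L=\lceil\log_2n\rceil$. There are sets $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_L=P$ and an absolute constant $c$ such that, for every wedge $\Delta$ and all $j\le i$,
$$\Delta\cap S_j=\emptyset\quad\Longrightarrow\quad|\bar\Delta\cap S_i|\le cL\,2^{i-j}.\tag{S}$$
In particular, $|S_i|\le cL2^i$.

To see this, obtain $S_{i-1}$ from $S_i$, for $i\ge2$, by keeping each point independently with probability $1/2$. For $j\ge1$, condition on $S_i$. There are $O(n^5)$ sets of the form $\Delta\cap S_i$. One of size greater than $c'L2^{i-j}$ misses $S_j$ with probability at most $e^{-c'L}$. For $j=0$, Markov's inequality gives $\Pr[|S_i|>c'L2^i]\le1/(c'L)$. A union bound succeeds for a large constant $c'$, and passing to $\bar\Delta$ adds at most five points.

### 5.2 Nested regions

Special 5-holes have four types, according to whether $H_1$ and $H_2$ lie above or below their boundary lines. We build a tree for each type and identify the four roots. Fix a type.

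A *frame* is a triple $\varphi=(p,q,z)\in(P\cup\{\infty\})^3$. For slopes $\alpha,\beta$, let $\Delta(\varphi;\alpha,\beta)$ be the wedge of the fixed type whose boundary lines are:

- the line through $p$ of slope $\alpha$;
- the line through $q$ of slope $\beta$;
- the vertical line through $z$.

An entry $\infty$ means that the corresponding half-plane is replaced by the whole plane. The *points* of a frame are its finite entries.

Whether a given point lies in the first half-plane is an affine inequality in $\alpha$. The same holds for the second half-plane and $\beta$. Hence:

(C) The union of $\Delta(\varphi;\alpha,\beta)$ over a closed axis-parallel rectangle of pairs $(\alpha,\beta)$ equals the union over its corners. The same holds for $\bar\Delta$.

**Frames for $K$.** Let $K$ be special, and let $\alpha_K,\beta_K$ be the slopes of $uu'$ and $vv'$. Start with $\Delta_K$, and enlarge it as follows for $i=L,L-1,\dots,0$.

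Take the three half-planes in turn. Translate each outward until its boundary meets a point of $S_i$ that lies in the other two. If there is no such point, replace it by the whole plane. The contact points, with $\infty$ where there is none, form a frame $\varphi_i=(p_i,q_i,z_i)$. In particular, $\varphi_0=(\infty,\infty,\infty)$.

Let $G_i$ be the set of pairs $(\alpha,\beta)$ satisfying these conditions:

- **(G1)** $\Delta(\varphi_i;\alpha,\beta)$ contains no point of $S_i$.
- **(G2)** The points of $\varphi_i$ lie in $\bar\Delta(\varphi_i;\alpha,\beta)$.
- **(G3)** If $i\ge1$, each half-plane of $\Delta(\varphi_i;\alpha,\beta)$ is contained in the corresponding one of $\Delta(\varphi_{i-1};\alpha,\beta)$.

The set $G_i$ is closed and contains $(\alpha_K,\beta_K)$. A rectangle lies in $G_i$ whenever its corners do. For (G1) this is (C). Conditions (G2) and (G3) consist of weak affine inequalities, each involving at most one of $\alpha,\beta$.

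**Rectangles for $K$.** Build a balanced binary tree whose leaves are the distinct slopes of segments, in sorted order. Each node defines a *canonical interval*, the convex hull of its leaves. Each slope lies in $O(L)$ canonical intervals.

Let $I_0=J_0$ be the root interval, and put $R_0=I_0\times J_0$. For $i\ge1$, choose an inclusion-maximal product $R_i=I_i\times J_i$ of canonical intervals with
$$(\alpha_K,\beta_K)\in R_i\subseteq R_{i-1}\cap G_i .$$
One exists because the singleton qualifies.

The *level-$i$ cell* of $K$ is $(\varphi_i,I_i,J_i)$. Its *region* is
$$W_i=\bigcup_{(\alpha,\beta)\in R_i}\bar\Delta(\varphi_i;\alpha,\beta).$$
The complement of $W_i$ is the union of at most three open convex cones, with apexes $p_i,q_i,z_i$. So $W_i$ is admissible. By (G3),
$$K\subseteq W_L\subseteq\dots\subseteq W_0=\mathbb R^2 .$$
By (C), (G1) and (S),
$$|P\cap W_i|\le4cL\,2^{L-i}.\tag{1}$$

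### 5.3 Counting cells

Whenever an interval shrinks, a small trace records the reason.

**Lemma 7.** Suppose $j\ge1$ and $I_j\ne I_{j-1}$. Then there are a pair $(\alpha^*,\beta^*)\in R_{j-1}\cap G_j$ and a point $w\in S_j$ with these properties:

1. $\beta^*$ is an endpoint of $J_j$.
2. $\alpha^*$ is the slope of the segment $p_jw$, and lies in the parent interval of $I_j$.
3. Either $w\in\bar\Delta(\varphi_j;\alpha^*,\beta^*)$ or $w=p_{j-1}$.

The *witness trace* $Y=S_j\cap\bar\Delta(\varphi_{j-1};\alpha^*,\beta^*)$ has size at most $2cL$. It contains $w$ and the points of both $\varphi_j$ and $\varphi_{j-1}$. Given $Y$, there are $O(L^5)$ possibilities for $(\varphi_j,I_j)$.

The symmetric statement holds if $J_j\ne J_{j-1}$.

*Proof.* Let $I^+$ be the parent of $I_j$. The rectangle $I^+\times J_j$ lies in $R_{j-1}$, so by maximality one of its corners $(\alpha',\beta^*)$ is not in $G_j$. Keep $\beta=\beta^*$ and move $\alpha$ from $I_j$ towards $\alpha'$. Let $\alpha^*$ be the last value before the pair first leaves $G_j$.

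A condition that depends on $\alpha$ fails just beyond $\alpha^*$. So $p_j$ is finite, and the line through $p_j$ crosses another point $w$ at slope $\alpha^*$. According to the condition that fails, $w$ is:

- a point of $S_j$ entering the wedge, for (G1);
- a point of $\varphi_j$ leaving the closed wedge, for (G2);
- the point $p_{j-1}$, for (G3).

This proves 1–3.

Since $(\alpha^*,\beta^*)\in G_{j-1}$, the size bound follows from (G1) and (S). The containments follow from (G2) at levels $j$ and $j-1$, together with (G3). Given $Y$, there are $O(L^4)$ choices of $(\varphi_j,w)$. These determine $\alpha^*$, which leaves $O(L)$ choices of $I_j$. ∎

**Lemma 8.** Over all special $K$ of the fixed type, there are $O(4^iL^{24})$ distinct level-$i$ cells.

*Proof.* For a given $K$, let $j$ be least with $I_j=I_i$, and let $\ell$ be least with $J_\ell=J_i$. There are $O(L^2)$ pairs $(j,\ell)$. Fix one with $j\le\ell\le i$; the case $\ell\le j$ is symmetric. We specify the cell in three stages.

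*Stage 1: specify $(\varphi_j,I_j)$.* If $j=0$, there is nothing to choose. Otherwise choose the witness trace $Y$ on $S_j$, and then $(\varphi_j,I_j)$. By Lemmas 6 and 7, the number of choices, including the choice of $Y$, is
$$O\big(L^3(L2^j)^2L^5\big)=O(4^jL^{10}).$$

These data determine a set $Z$, defined as the union of those $\bar\Delta(\varphi_j;\alpha,\beta)$ for which $\alpha$ is an endpoint of $I_j$, $\beta\in J_0$, and (G1) holds at level $j$. For each of the two values of $\alpha$, the permitted values of $\beta$ form a compact set. By (C), its two extremes suffice for the union. So (S) gives
$$|S_\ell\cap Z|\le4cL\,2^{\ell-j}.$$

*Stage 2: specify $(\varphi_\ell,J_\ell)$.* If $\ell=0$, there is nothing to choose. Otherwise apply the symmetric form of Lemma 7 at level $\ell$. It gives a pair $(\alpha^*,\beta^*)$, a point $w'$ and a witness trace $Y'$. Here $\alpha^*$ is an endpoint of $I_\ell=I_j$.

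If $\ell>j$, then $(\alpha^*,\beta^*)\in R_{\ell-1}\subseteq R_j$. Repeated use of (G3) gives
$$\bar\Delta(\varphi_{\ell-1};\alpha^*,\beta^*)\subseteq\bar\Delta(\varphi_j;\alpha^*,\beta^*)\subseteq Z .$$
So $Y'$ is a trace on $S_\ell\cap Z$. Lemmas 6 and 7 leave $O(4^{\ell-j}L^{10})$ choices.

If $\ell=j$, then $\varphi_\ell$ is already known. By property 3, either $w'\in S_j\cap Z$ or $w'=q_{j-1}\in Y$. This leaves $O(L)$ choices of $w'$, and hence $O(L^2)$ choices of $J_\ell$.

*Stage 3: specify $\varphi_i$.* The rectangle $R_i=I_j\times J_\ell$ is now known. Let $(\alpha,\beta)$ be its lower left corner, and put $U=S_i\cap\bar\Delta(\varphi_\ell;\alpha,\beta)$. By (G1) and (S), $|U|\le cL2^{i-\ell}$.

The set $S_i\cap\bar\Delta(\varphi_i;\alpha,\beta)$ is a trace on $U$ by (G3). It has at most five points by (G1), and contains the points of $\varphi_i$ by (G2). Lemma 6 leaves $O(4^{i-\ell}L^2)$ choices.

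The product over the three stages is $O(4^iL^{22})$. Summing over $(j,\ell)$ proves the lemma. ∎

### 5.4 Proof of Proposition 4

For each distinct cell $\nu$ at level $i\ge1$, choose one $K$ having that cell. Take the level-$(i-1)$ cell of $K$ as the parent of $\nu$. This gives a tree of cells in which the region $W_\nu$ of a child lies in the region of its parent. Write $D_\nu=D(W_\nu)$.

We assign to each cell $\nu$ a triangulation $T(\nu)$ of $P$ that contains the triangles of $T_{D_\nu}$. The root receives $T_0$.

Let $\nu$ be a level-$i$ child of $\mu$. By Lemma 5, $T_{D_\nu}$ exists and extends to a triangulation of $D_\mu$. By Lemma 2 and (1), this extension is reached from $T_{D_\mu}$ by $O(L^24^{L-i})$ rising flips. Perform them in $T(\mu)$ to obtain $T(\nu)$.

By Lemma 8, these paths have total length
$$\sum_{i=1}^{L}O(4^iL^{24})\cdot O(L^24^{L-i})=O(n^2L^{27}).$$

Finally, each special $K$ lies in the region of its level-$L$ cell. In the same way, $O(L^2)$ further rising flips display it. The vertex set of $K$ is the trace $P\cap\bar\Delta_K$, so Lemma 6 shows that there are only $O(n^2)$ special 5-holes. These last paths therefore add $O(n^2L^2)$ flips. ∎

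This completes the proof of Theorem 1.

## 6. The lower bound with two labels

The cubic lower bound is due to Bose et al. [2], and builds on the double chain of [7]. For completeness, here is a version for point sets that uses only two labels.

**Proposition 9.** For $m\ge4$, there are $2m+4$ points and two triangulations, with edges labelled red and blue, whose flip distance is finite and at least $m(m^2-4m+2)$.

*Proof.* For $0\le i\le m$, put $a_i=(i,C+i^2)$ and $b_i=(i,-C-i^2)$, with $C$ large. Add points $g$ and $g'$ just above the midpoints of $a_0a_1$ and $a_{m-1}a_m$, in general position. No segment crosses a side of the polygon
$$\Pi=(a_0,g,a_1,a_2,\dots,a_{m-1},g',a_m,b_m,\dots,b_0).$$
So its sides are present in every triangulation, and labels inside $\Pi$ stay inside. Its diagonals fall into three classes:

- *left:* $a_0a_1$, all $gb_j$, and $a_ib_j$ with $0<i+j<m$;
- *middle:* $a_ib_j$ with $i+j=m$;
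- *right:* $a_{m-1}a_m$, all $g'b_j$, and $a_ib_j$ with $m<i+j<2m$.

The flips in $\Pi$ are $gb_j\leftrightarrow a_0a_1$, $g'b_j\leftrightarrow a_{m-1}a_m$, and $sb_{j+1}\leftrightarrow tb_j$, where $(s,t)$ is one of
$$(a_i,a_{i+1}),\quad(a_0,g),\quad(g,a_1),\quad(a_{m-1},g'),\quad(g',a_m).$$
This list shows that all diagonals form one orbit, and that no flip joins a left diagonal to a right one. The only middle diagonals that flip to left ones are $a_0b_m$ and $a_1b_{m-1}$. The only ones that flip to right ones are $a_mb_0$ and $a_{m-1}b_1$.

Take a triangulation containing $a_0a_1$ and $a_{m-1}a_m$. It has one diagonal $a_ib_j$ for each sum $i+j=1,\dots,2m-1$. So it has $m$ left and $m$ right diagonals. In the source labelling exactly the left ones are red, and in the target exactly the right ones are red. By Theorem 1 the distance is finite.

In any connecting sequence, each of the $m$ red labels has a time interval during which it stays on middle diagonals, starting on $a_0b_m$ or $a_1b_{m-1}$ and ending on $a_mb_0$ or $a_{m-1}b_1$. Middle diagonals cross pairwise, so these $m$ intervals are disjoint.

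Let $\Phi$ be the sum, over the $m$ sides $b_jb_{j+1}$, of the $x$-coordinate of the third vertex of the incident triangle in $\Pi$. A flip changes $\Phi$ by at most 1. Each interval starts with $\Phi\le2m-1$ and ends with $\Phi\ge(m-1)^2$. So each contains at least $m^2-4m+2$ flips. ∎

Thus the largest diameter of a component of the edge-labelled flip graph, over all sets of at most $n$ points in general position, lies between $\Omega(n^3)$ and $O(n^3\log^{27}n)$.
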